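\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{subsection}

\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\vh}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\on}{\operatorname}

\title[Plane waves and invariant functions]
{Plane waves and invariant functions in Denjoy--Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

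\keywords{Denjoy--Carleman class, invariant functions, plane waves}
\subjclass[2020]{26E10, 58C25, 57S15}

\begin{document}

\begin{abstract}
Consider a finite group $G$ of order $m$ acting linearly on a real vector space $V$,
and generators $\si_1,\ldots,\si_p$ of the algebra of invariant polynomials.
Rainer proved that an invariant function of Denjoy--Carleman class $C^M$ can be written as
$F(\si_1,\ldots,\si_p)$ with $F \in C^N(\R^p)$, provided that $N$ is strongly regular and
$M_{km} \le C^k N_k$. We give a short self-contained proof. It obtains $F$ on all of $\R^p$
directly from a Fourier series, and uses neither Bronshtein's theorem on symmetric functions
nor a Whitney extension theorem. It also shows that $N$ need not have moderate growth.
The result carries over to polar representations.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite subgroup $G \subseteq \on{GL}(V)$ of order $m$, where $V$ is a real vector
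space of dimension $n$. Fix generators $\si_1,\ldots,\si_p$ of the algebra $\R[V]^G$ of
invariant polynomials and collect them in a mapping $\si : V \to \R^p$. Every smooth invariant
function $f$ on $V$ factors as $f = F \circ \si$ with $F$ smooth. This is a case of Schwarz's
theorem \cite{Schwarz75} on compact groups; for the symmetric group it goes back to Glaeser
\cite{Glaeser63}.

In Denjoy--Carleman classes the passage from $f$ to $F$ costs regularity. Bronshtein
\cite{Bronshtein86,Bronshtein87} determined the loss for symmetric functions. For arbitrary
finite $G$, Rainer \cite[Theorem 3.4]{Rainer09} proved that $f \in C^M(V)$ admits an
$F \in C^N(\R^p)$ whenever $N$ is strongly regular and
\[
 \sup_{k \ge 1} \Big(\frac{M_{km}}{N_k}\Big)^{\frac1k} < \infty .
\]
His proof, the only one we know of, has several stages. Following Barban\c{c}on and Ra\"{\i}s
\cite{BR83}, it reduces the problem to the action of $\on{S}_m$ on $V^m$. It then shows that
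$C^M(V^m)$ is a free module over the invariants of $(\on{S}_m)^n$, which requires the density
of polynomials and the closedness of certain ideals. A version of Bronshtein's theorem for
several blocks of variables produces functions on the orbit space of $(\on{S}_m)^n$. These are
finally extended by means of Kostov's theorem \cite{Kostov89} on the geometry of that space and
the ultradifferentiable Whitney extension theorem \cite{Bruna80,BBMT91}.

The proof in this paper needs none of these stages. Locally, $f$ is a Fourier series in the
averaged plane waves
\[
 \vh_\xi(x) = \frac1m \sum_{g \in G} e^{i\langle \xi, gx\rangle}.
\]
The exponents $\langle \xi, gx \rangle$ are the roots of a polynomial of degree $m$ whose
coefficients are polynomials in $\si(x)$. Hence $\vh_\xi = E_\xi \circ \si$ for an entire
function $E_\xi$. The roots are real over $\si(V)$, so at distance $t$ from $\si(V)$ we have,
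locally, $|E_\xi| \le \exp(C|\xi|t^{1/m})$. We cut off each $E_\xi$ before it becomes large,
and sum. The tools are Fourier series, Cauchy's inequalities, and the construction of cutoff
functions by repeated convolution. Of the two conditions that make up strong regularity, only
strong non-quasianalyticity is used, so we obtain a slightly stronger theorem.

The ingredients have precedents. The power sums of the linear forms $\langle \xi, gx\rangle$
underlie Noether's proof of finite generation \cite{Noether16}, which also motivates
\cite{BR83} and \cite{Rainer09}. D\'{\i}az Mart\'{\i}n and Saal \cite{DMS25} write the averaged
plane waves of a compact group as analytic functions of the invariants and superpose them.
In this way they treat integrable functions with compactly supported Fourier transform.
Solving a problem for each exponential separately, with a cutoff that depends on the frequency,
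is the scheme of Mather's proof of the division theorem \cite{Mather68}; see also
\cite[7.5]{Hoermander83}. Cutoffs adapted to a strongly non-quasianalytic sequence are familiar
from \cite{Bruna80,BBMT91}. What we add is the use of the above bound for $E_\xi$, together with
a choice of cutoffs, \eqref{widths}, which matches it to the decay of the Fourier coefficients.

Section \ref{secDC} contains the definitions and two elementary lemmas. The main theorem
\ref{main} is stated and proved in section \ref{secinv}. In section \ref{secpolar} it is
applied to polar representations.

\section{Denjoy--Carleman classes} \label{secDC}

\subsection{Weight sequences} \label{weights}
Our conventions agree with those of \cite{Rainer09}, and $\N=\{0,1,2,\ldots\}$.
A \emph{DC-weight sequence} is a non-decreasing, logarithmically convex sequence
$M=(M_k)_{k \in \N}$ with $M_0=1$ such that, for some constant $C$,
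\begin{equation} \label{der}
 M_{k+1} \le C^{k+1} M_k \qquad (k \in \N).
\end{equation}
A smooth function $f$ on $\R^n$ is \emph{of class $C^M$} if each compact set has a constant $C$
such that, on this set,
\[
 |\p^\al f| \le C^{|\al|+1}\, |\al|!\, M_{|\al|} \qquad (\al \in \N^n).
\]
Logarithmic convexity gives $M_jM_k \le M_{j+k}$, so products of $C^M$-functions are $C^M$.
The choice $M_k = k!^\de$ with $\de>0$ defines the Gevrey class $G^{1+\de}$. Each of these
Gevrey classes admits cutoff functions and partitions of unity \cite[1.3--1.4]{Hoermander83}.

\subsection{Strong non-quasianalyticity} \label{snq}
Given a DC-weight sequence $N$, write $\nu_k = N_k/N_{k-1}$, so that
$1 \le \nu_1 \le \nu_2 \le \cdots$. One calls $N$ \emph{strongly non-quasianalytic} if, for some
constant $C_0>0$,
\begin{equation} \label{eqsnq}
 \sum_{j \ge k} \frac{1}{j\nu_j} \le \frac{C_0}{\nu_k} \qquad (k \ge 1).
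\end{equation}
It is \emph{strongly regular} if, in addition, it has \emph{moderate growth}:
$N_{j+k} \le C^{j+k}N_jN_k$. The Gevrey sequences satisfy \eqref{eqsnq}, since $\nu_k = k^\de$.
The following well-known fact will only serve to localize.

\begin{lemma*}
If \eqref{eqsnq} holds, then there is $s>0$ with $k!^s \le 2^k N_k$ for all $k \in \N$.
\end{lemma*}

\begin{demo}{Proof}
Fix an integer $a \ge e^{2C_0}$. From
$(\log a)/\nu_{ak} \le \sum_{j=k}^{ak} 1/(j\nu_j) \le C_0/\nu_k$ we get $\nu_{ak} \ge 2\nu_k$.
Thus $\nu_k \ge 2^{\lfloor \log_a k\rfloor} \ge k^s/2$ with $s = \log_a 2$. Multiply these
inequalities.
\qed\end{demo}

\subsection{Cutting off an entire function} \label{cutoff}
For compact $K \subseteq \R^p$ and $t>0$, let $K_t \subseteq \C^p$ be the union of the closed
polydiscs of radius $t$ with center in $K$. The next lemma combines the classical cutoff
construction \cite[1.3.5, 1.4.2]{Hoermander83} with Cauchy's inequalities.

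\begin{lemma*}
Let $d_1,d_2,\ldots$ be positive numbers with $\ep := \sum_j d_j < \infty$. Let $E$ be an entire
function with $|E| \le S$ on $K_{3\ep}$. Then there is $u \in C^\infty(\R^p,\C)$ with $u=E$ on
$K$ and
\[
 |\p^\al u| \le \frac{2^{|\al|} S}{d_1 \cdots d_{|\al|}} \quad \text{on } \R^p
 \qquad (\al \in \N^p).
\]
\end{lemma*}

\begin{demo}{Proof}
Let $\mu_j$ be the uniform probability measure on $[-d_j,d_j]^p$, and let $\chi$ be the
convolution of the indicator function of $K+[-\ep,\ep]^p$ with $\mu_1 * \mu_2 * \cdots$.
Then $\chi=1$ on $K$, and $\chi$ is supported in $K+[-2\ep,2\ep]^p$. Each first order partial
derivative of $\mu_j$ is a measure of total variation $1/d_j$. Letting one derivative fall on
each of $\mu_1,\ldots,\mu_{|\be|}$, we see that $\chi$ is smooth and
$|\p^\be \chi| \le 1/(d_1\cdots d_{|\be|})$.

Put $u = \chi E$. Let $\be \le \al$, $b = |\be|$, and $l = |\al|$. On the support of $\chi$,
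Cauchy's inequalities give
\[
 |\p^{\al-\be}E| \le \frac{(l-b)!\,S}{\ep^{\,l-b}} \le \frac{S}{d_{b+1}\cdots d_l},
\]
because $(l-b)!\, d_{b+1}\cdots d_l \le (d_{b+1}+\cdots+d_l)^{l-b} \le \ep^{\,l-b}$.
The claim follows from Leibniz's rule.
\qed\end{demo}

\section{Invariant functions of finite groups} \label{secinv}

\subsection{The main theorem} \label{main}

\begin{theorem*}
Let $V$ be a real finite dimensional vector space, $G \subseteq \on{GL}(V)$ a finite subgroup of
order $m$, and $\si=(\si_1,\ldots,\si_p)$ a system of generators of $\R[V]^G$. Let $M$ and $N$
be DC-weight sequences such that $N$ is strongly non-quasianalytic and
\begin{equation} \label{cond}
 \sup_{k \ge 1} \Big(\frac{M_{km}}{N_k}\Big)^{\frac1k} < \infty .
\end{equation}
Then every $G$-invariant $f \in C^M(V)$ equals $F \circ \si$ for some $F \in C^N(\R^p)$.
In particular, if $f \in G^{1+\de}(V)$ with $\de>0$, one can take $F \in G^{1+\de m}(\R^p)$.
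\end{theorem*}

The Gevrey case is contained in the general one, since $(km)! \le m^{km}k!^m$.

\begin{remarks*}
(1) Strongly regular sequences are strongly non-quasianalytic by definition, so the theorem
contains \cite[Theorem 3.4]{Rainer09}. As there, $M$ may be quasianalytic.

(2) For $q>1$ the theorem applies to $M_k = q^{k^2}$ and $N_k = q^{m^2k^2}$. For this $M$ no
sequence $N$ of moderate growth satisfies \eqref{cond}, because moderate growth forces
$\log N_k = O(k \log k)$.
\end{remarks*}

For the proof we choose a $G$-invariant inner product and identify $V$ with Euclidean $\R^n$.
For $\xi \in \R^n$ we put
\[
 \vh_\xi(x) = \frac1m \sum_{g \in G} e^{i\langle \xi, gx\rangle}.
\]
In \ref{waves} and \ref{extension}, $B \subseteq \R^n$ is a fixed closed ball centered at $0$,
and $K = \si(B)$.

\subsection{Plane waves as functions of the invariants} \label{waves}

\begin{lemma*}
For each $r>0$ there is a constant $C_1>0$ with the following property. For every $\xi \ne 0$
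there is an entire function $E_\xi$ on $\C^p$ such that $E_\xi \circ \si = \vh_\xi$ and
\[
 |E_\xi| \le \exp\big(C_1 |\xi|\, t^{1/m}\big) \quad \text{on } K_t \qquad (0<t \le r).
\]
\end{lemma*}

\begin{demo}{Proof}
Regarded as a polynomial in $(\la,\om) \in \C \times \R^n$, the product
$\prod_{g \in G} (\la - \langle \om, gx\rangle)$ has coefficients in $\R[V]^G$. So there is a
polynomial $P(\la,\om,z)$, monic of degree $m$ in $\la$, with
\[
 P(\la,\om,\si(x)) = \prod_{g \in G} \big(\la - \langle \om, gx\rangle\big).
\]
Take $\om = \xi/|\xi|$. For $z \in \C^p$ let $\la_1(z),\ldots,\la_m(z)$ be the roots of
$P(\,\cdot\,,\om,z)$, counted with multiplicity, and define
\[
 E_\xi(z) = \frac1m \sum_{j=1}^m e^{i|\xi|\la_j(z)}.
\]
Clearly $E_\xi \circ \si = \vh_\xi$. The roots are locally bounded and their power sums are
polynomials in $z$. Expanding the exponentials therefore shows that $E_\xi$ is entire.

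For $|\om|=1$ and $z \in K_r$, all roots lie in one fixed disc. Now let $z \in K_t$ with
$t \le r$, and choose $x \in B$ with $\max_j |z_j - \si_j(x)| \le t$. Since the numbers
$\langle \om, gx\rangle$ are real, each root $\la=\la_j(z)$ satisfies
\[
 |\on{Im} \la|^m \le \prod_{g \in G} \big|\la - \langle \om, gx\rangle\big|
 = \big|P(\la,\om,\si(x)) - P(\la,\om,z)\big| \le C_1^m\, t .
\]
The last step uses only that $P$ is Lipschitz on bounded sets, so $C_1$ does not depend on $\xi$.
As $|e^{i|\xi|\la}| \le e^{|\xi|\,|\on{Im}\la|}$, the estimate follows.
\qed\end{demo}

\subsection{Cutting off the plane waves} \label{extension}
In the next statement it is essential that $D$ does not depend on $H$.

\begin{proposition*}
Let $N$ satisfy \eqref{eqsnq}. There is a constant $D \ge 1$ such that for all $H \ge 1$ and
$\xi \ne 0$ there exist $k \in \N$ and $u_\xi \in C^\infty(\R^p,\C)$ with
$u_\xi \circ \si = \vh_\xi$ on $B$ and
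\begin{equation} \label{uest}
 |\p^\al u_\xi| \le \frac{D^{k+1}\,|\xi|^{km}}{H^k\, k!^m N_k}\,
 (2H)^{|\al|}\, |\al|!\, N_{|\al|} \quad \text{on } \R^p \qquad (\al \in \N^p).
\end{equation}
\end{proposition*}

\begin{demo}{Proof}
We apply lemma \ref{cutoff} to $E_\xi$ with
\begin{equation} \label{widths}
 d_j = \min\Big\{ \frac{j^{m-1}}{|\xi|^m},\ \frac{1}{Hj\nu_j} \Big\} \qquad (j \ge 1).
\end{equation}
The sequence $Hj^m\nu_j$ increases to infinity. Let $k \in \N$ be the number of its terms that
are $\le |\xi|^m$. Thus $d_j$ equals the first entry in \eqref{widths} for $j \le k$ and the
second for $j>k$, and $H(k+1)^m\nu_{k+1} > |\xi|^m$. By \eqref{eqsnq}, the sum
$\ep = \sum_j d_j$ satisfies $\ep \le C_0$, and also
\[
 \ep \le \frac{k^m}{|\xi|^m} + \frac{C_0}{H\nu_{k+1}} \le (1+C_0)\,\frac{(k+1)^m}{|\xi|^m}.
\]
Lemma \ref{waves}, with $r=3C_0$ and $t = 3\ep$, now gives
\[
 |E_\xi| \le D^{k+1} \quad \text{on } K_{3\ep}, \qquad \text{where }
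 D = \exp\big(C_1(3+3C_0)^{1/m}\big).
\]
Moreover, for every $l \in \N$,
\[
 \frac{1}{d_1\cdots d_l}
 = \prod_{j=1}^l Hj\nu_j \cdot \prod_{j=1}^{\min\{k,l\}} \frac{|\xi|^m}{Hj^m\nu_j}
 \le H^l\, l!\, N_l \cdot \frac{|\xi|^{km}}{H^k\, k!^m N_k},
\]
since $|\xi|^m/(Hj^m\nu_j) \ge 1$ for all $j \le k$. So the function provided by lemma
\ref{cutoff} satisfies \eqref{uest}. It agrees with $E_\xi$ on $K=\si(B)$.
\qed\end{demo}

\subsection{Proof of theorem \ref{main}} \label{proof}
Let $s$ be as in lemma \ref{snq}. The sequence $\max\{M_k, k!^{s/m}\}$ is a DC-weight sequence.
It satisfies \eqref{cond}, because $(km)!^{s/m} \le m^{sk} k!^s \le (2m^s)^k N_k$. Replacing $M$
by it enlarges $C^M$, so we may assume that $C^M$ contains $G^{1+s/m}$, and hence cutoff
functions.

Let $f \in C^M(V)$ be invariant and let $B$ be a closed ball centered at $0$. We first construct
$F_B \in C^N(\R^p)$ with $F_B \circ \si = f$ on $B$. Choose $\psi \in C^M(\R^n)$ equal to $1$ on
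$B$, with compact support in a cube $(-T,T)^n$. On this cube, $\psi f$ has a Fourier expansion
$\sum_{\xi \in \Lambda} c_\xi e^{i\langle \xi,x\rangle}$, where $\Lambda = \frac{\pi}{T}\Z^n$.
Since $B$ and $f$ are invariant, averaging over $G$ yields
\begin{equation} \label{series}
 f = \sum_{\xi \in \Lambda} c_\xi\, \vh_\xi \quad \text{on } B.
\end{equation}
Integrating by parts $l$ times in a variable $x_j$ with $|\xi_j| \ge |\xi|/\sqrt n$, we find
$|\xi|^l |c_\xi| \le C^{l+1}\, l!\, M_l$ for all $l \in \N$. We take $l = km+n+1$. Applying
\eqref{der} $n+1$ times, and then \eqref{cond} and $(km)! \le m^{km}k!^m$, we obtain a constant
$A \ge 1$ such that
\begin{equation} \label{cest}
 |c_\xi| \le \frac{A^{k+1}\, k!^m N_k}{|\xi|^{km+n+1}}
 \qquad (k \in \N,\ \xi \in \Lambda \setminus \{0\}).
\end{equation}

Let $u_\xi$ be given by proposition \ref{extension} with $H = AD$. Multiply \eqref{uest} by
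\eqref{cest}, with the same $k$. All terms that depend on $k$ cancel, and there remains
\[
 |c_\xi\, \p^\al u_\xi| \le \frac{H}{|\xi|^{n+1}}\, (2H)^{|\al|}\, |\al|!\, N_{|\al|}
 \quad \text{on } \R^p .
\]
As $\sum_{\xi \in \Lambda \setminus \{0\}} |\xi|^{-n-1} < \infty$, the function
\[
 F_B = \on{Re}\Big( c_0 + \sum_{\xi \in \Lambda \setminus \{0\}} c_\xi\, u_\xi \Big)
\]
belongs to $C^N(\R^p)$. By \eqref{series}, $F_B \circ \si = f$ on $B$.

It remains to glue. The mapping $\si$ is proper, because $|x|^2$ is a polynomial in $\si(x)$.
Take a locally finite partition of unity $(\theta_j)$ on $\R^p$ consisting of compactly
supported functions of class $G^{1+s} \subseteq C^N$. For each $j$ choose a closed ball $B_j$
centered at $0$ which contains $\si^{-1}(\on{supp}\theta_j)$. Then
$F = \sum_j \theta_j F_{B_j}$ lies in $C^N(\R^p)$, and $F \circ \si = f$ on $V$. \qed

\section{Polar representations} \label{secpolar}

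\subsection{Restriction to a section} \label{section}
An orthogonal representation $V$ of a compact Lie group $G$ is \emph{polar} if some linear
subspace $\Sigma$, a \emph{section}, intersects every orbit and is orthogonal to the orbits at
all of its points. The elements of $G$ that preserve $\Sigma$ induce a finite subgroup
$W \subseteq \on{O}(\Sigma)$, the \emph{generalized Weyl group}. By a theorem of Dadok and Kac
\cite{DK85} and of Terng \cite{Terng85}, the restriction mapping $\R[V]^G \to \R[\Sigma]^W$ is an
isomorphism.

\subsection{Invariant functions} \label{polar}
The deduction in \cite[5.2]{Rainer09} now gives the polar case, again without moderate growth.

\begin{theorem*}
Let $V$ be a polar representation of a compact Lie group $G$, and let $m$ be the order of its
generalized Weyl group. Let $\si=(\si_1,\ldots,\si_p)$ generate $\R[V]^G$, and let $M$ and $N$ be
as in theorem \ref{main}. Then every $G$-invariant $f \in C^M(V)$ equals $F \circ \si$ for some
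$F \in C^N(\R^p)$.
\end{theorem*}

\begin{demo}{Proof}
By \ref{section}, the $\si_j|_\Sigma$ generate $\R[\Sigma]^W$. Theorem \ref{main}, applied to
$f|_\Sigma$, provides $F \in C^N(\R^p)$ with $f = F \circ \si$ on $\Sigma$. Both sides are
$G$-invariant and $\Sigma$ meets every orbit, so they agree on $V$.
\qed\end{demo}

\end{document}
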